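\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\title{Loop conditions beyond strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\rs}[1]{\mathbb{#1}}
\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\lend}{\mathord{\vdash}}
\newcommand{\rend}{\mathord{\dashv}}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\outv}{out}
\DeclareMathOperator{\inv}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We determine all loop conditions implied by a \emph{pure} one. The pure loop conditions properly include the undirected, the strongly connected and the cyclic ones. We also prove that no comparably simple classification covers all digraphs: implication and equivalence of loop conditions are coNEXPTIME-hard, already for smooth digraphs.
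\end{abstract}

\section{Introduction}

Siggers~\cite{Siggers} discovered that an idempotent locally finite variety satisfying some non-trivial strong Maltsev condition has a term $s$ with
$$s(x,y,y,z,z,x)=s(y,x,z,y,x,z).$$
Ol\v s\'ak~\cite{Loop} began to compare identities of this shape in arbitrary varieties.

\begin{definition}[\cite{Loop}]
Let $\rs G$ be a finite digraph with edges $(x_1,y_1),\dots,(x_n,y_n)$, $n\geq1$. A variety satisfies the \emph{loop condition} $\rs G$ if it has a term $t$ with
$$t(x_1,\dots,x_n)=t(y_1,\dots,y_n).$$
We write $\rs G\Rightarrow\rs H$ if every variety satisfying $\rs G$ satisfies $\rs H$.
\end{definition}

The main theorem of~\cite{Loop} sorts the undirected graphs into three classes. Bipartite graphs are equivalent to commutativity, graphs with a loop are trivial, and the remaining ones are equivalent to the Siggers identity, the weakest non-trivial loop condition. Ol\v s\'ak~\cite{Strong} later classified the strongly connected digraphs, and gave counterexamples and partial results for the others. Bodirsky, Starke and Vucaj~\cite{BSV} classified the disjoint unions of directed cycles. In another direction, Gillibert, Jonu\v sas and Pinsker~\cite{GJP} found a weakest condition of each higher width.

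Can the classification be extended to all digraphs? We extend it to a larger class of premises and to arbitrary conclusions, and then show that a simple complete extension does not exist.

\emph{Walks} are directed unless they are called \emph{oriented}. The \emph{net length} of an oriented walk is the number of its forward edges minus the number of its backward edges. The \emph{period} of a vertex lying on a closed walk is the greatest common divisor of the lengths of the closed walks through it. A \emph{component} is a weakly connected component; isolated vertices are always discarded. A digraph is \emph{smooth} if it has no sources and no sinks. For a set of primes $\pi$, a \emph{$\pi$-number} is a positive integer with all prime factors in $\pi$.

\begin{definition}
Let $\pi,\rho$ be sets of primes. A vertex is \emph{$\pi$-recurrent} if its period is a $\pi$-number. We denote by $\rs H_\pi$ the subdigraph of $\rs H$ induced by the vertices lying on walks from a $\pi$-recurrent vertex to a $\pi$-recurrent vertex. A \emph{$(\pi,\rho)$-circuit} of $\rs H$ is a closed oriented walk in $\rs H_\pi$ whose net length is a $\rho$-number.

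For a component $\rs C$, let $\pi(\rs C)$ be the set of primes dividing the lengths of all its closed walks, and $\rho(\rs C)\subseteq\pi(\rs C)$ the set of primes dividing the net lengths of all its closed oriented walks. A digraph is \emph{pure} if each component $\rs C$ has a $(\pi(\rs C),\rho(\rs C))$-circuit.
\end{definition}

For example, a smooth digraph is pure if, within each component, all periods have the same prime divisors; indeed, then $\rs C_{\pi(\rs C)}=\rs C$. This covers the classes classified in~\cite{Loop,Strong,BSV}. It also covers all loopless smooth digraphs in which the lengths of directed cycles are powers of one prime.

Our first result, Theorem~\ref{pure-class}, says that a loopless pure $\rs G$ implies an \emph{arbitrary} $\rs H$ if and only if $\rs H$ has a $(\pi(\rs C),\rho(\rs C))$-circuit for every component $\rs C$ of $\rs G$. In particular, we locate the three classes of~\cite{Loop} among all digraphs.

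Our second result, Theorem~\ref{hardness}, says that deciding $\rs G\Rightarrow\rs H$ is coNEXPTIME-hard. This holds even for loopless connected smooth digraphs of algebraic length one (that is, with a closed oriented walk of net length one), which are all equivalent for finite algebras~\cite{BKN,KMM}. Equivalence is coNEXPTIME-hard as well. So, without any complexity assumption, loop conditions cannot be classified by invariants that are computed in polynomial time and compared by isomorphisms or homomorphisms.

\section{Preliminaries}

Let $\var V$ be a variety. A \emph{$\var V$-digraph} is a possibly infinite digraph compatible with an algebra in $\var V$. The $\var V$-digraphs are closed under pp-powers and under restrictions to non-empty pp-definable subsets. We say that a digraph \emph{maps to} another one if there is a homomorphism. We use two results of Ol\v s\'ak, the first of them without further mention.

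\begin{proposition}[{\cite[Proposition 1]{Loop}}]
$\var V$ satisfies $\rs G$ if and only if every $\var V$-digraph to which $\rs G$ maps has a loop. In particular, $\rs G\Rightarrow\rs H$ whenever $\rs G$ maps to $\rs H$.
\end{proposition}

\begin{theorem}[\cite{Strong}]
\label{olsak}
If $\var V$ satisfies a loopless loop condition, then every $\var V$-digraph having a vertex of period one has a loop.
\end{theorem}

Implications will be proved with the following form of composition of terms. Suppose that some edges of a digraph $\rs K$ are \emph{marked}. The \emph{twisted product} $\rs K\ltimes\rs G$ has vertex set $K\times G$. It has an edge $(u,v)\to(u',v')$ if either $u\to u'$ is a marked edge and $v\to v'$, or $u\to u'$ is an unmarked edge and $v=v'$.

\begin{proposition}
\label{twist}
If $\var V$ satisfies $\rs K$ and $\rs G$, then it satisfies $\rs K\ltimes\rs G$.
\end{proposition}
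\begin{proof}
Let $f$ map $\rs K\ltimes\rs G$ to a $\var V$-digraph $\rs R$, and let $t$ witness $\rs G$. Then
$$u\mapsto t(f(u,x_1),\dots,f(u,x_n))=t(f(u,y_1),\dots,f(u,y_n))$$
maps $\rs K$ to $\rs R$, so $\rs R$ has a loop.
\end{proof}

Implications will be refuted by iterating a version of the free structure of~\cite{BBKO}. Fix $\rs G$ with edges $(x_1,y_1),\dots,(x_n,y_n)$. For a finite digraph $\rs D$, let $F(\rs D)$ be the quotient of the power $\rs D^n$ by the equivalence generated by
$$(f(x_1),\dots,f(x_n))\sim(f(y_1),\dots,f(y_n)),\qquad f\colon G\to D\text{ any mapping}.$$

\begin{proposition}
\label{iterate}
If $\rs G\Rightarrow\rs H$, then $F^j(\rs H)$ has a loop for some $j\geq0$.
\end{proposition}
\begin{proof}
Let $A$ be the set of sequences $(a_j)_{j\geq0}$ with $a_j$ in $F^j(\rs H)$, taken modulo eventual equality. Define $t(a^1,\dots,a^n)_{j+1}$ as the class of $(a^1_j,\dots,a^n_j)$. Then $t$ satisfies the identity of $\rs G$. It preserves the relation ``$a_j\to b_j$ for all large $j$''. The diagonal homomorphisms $\rs D\to F(\rs D)$ show that $\rs H$ maps to this relation. Hence the relation has a loop.
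\end{proof}

We need to transfer walks from $F(\rs D)$ to $\rs D$. A \emph{line} in a digraph is a two-way infinite walk $\omega=(\omega_i)_{i\in\mathbb Z}$, and $(\sigma\omega)_i=\omega_{i+1}$. A line is \emph{$\pi$-periodic} if $\sigma^N\omega=\omega$ for a $\pi$-number $N$. A line $\eta$ \emph{leads} from $\omega$ to $\omega'$ if $\eta_{-i}=\omega_{-i}$ and $\eta_i=\omega'_i$ for all large $i$. Two lines are \emph{linked} if some line leads from one of them to the other. Note that for $\pi\neq\emptyset$, a vertex is $\pi$-recurrent exactly when it lies on a closed walk whose length is a $\pi$-number, since all large multiples of its period occur as such lengths.

Choose a representative tuple for each vertex $X$ of $F(\rs D)$. Its coordinates are indexed by the edges of $\rs G$. For a line $\omega$ of $\rs G$, let $g(X,\omega)\in D$ be its coordinate at $(\omega_0,\omega_1)$. In a generating pair of $\sim$, the two tuples have entries $f(\omega_0)$ and $f(\omega_1)$ at this coordinate. Thus equivalent tuples, viewed as functions of $\omega$, differ by a power of $\sigma$. Consequently, we can give each edge $X\to X'$ an integer \emph{weight} $k$ such that
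$$g(X,\omega)\to g(X',\sigma^k\omega)\quad\text{for every line $\omega$ of $\rs G$.}$$
The weight of an oriented walk is the signed sum of the weights of its edges. An oriented walk of weight $k$ from $X$ to $X'$ therefore \emph{lifts along $\omega$} to an oriented walk of the same shape from $g(X,\omega)$ to $g(X',\sigma^k\omega)$.

\begin{proposition}
\label{lift}
Let $\pi\neq\emptyset$ and let $\omega$ be a $\pi$-periodic line of $\rs G$.
\begin{enumerate}
\item[(a)] If $X$ is $\pi$-recurrent, then so is $g(X,\omega)$.
\item[(b)] Oriented walks in $F(\rs D)_\pi$ lift along $\omega$ into $\rs D_\pi$.
\item[(c)] Let $X$ lie on a closed oriented walk of non-zero weight in $F(\rs D)_\pi$, and let $\omega'$ be a $\pi$-periodic line linked to $\omega$. Then $g(X,\omega)$ and $g(X,\omega')$ are joined in $\rs D_\pi$ by an oriented walk of net length zero.
\end{enumerate}
\end{proposition}
\begin{proof}
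(a) Take a closed walk through $X$ whose length is a $\pi$-number, and a $\pi$-number $N$ with $\sigma^N\omega=\omega$. The walk repeated $N$ times lifts to a closed walk.

(b) We show more: $g(X,\eta)$ is in $\rs D_\pi$ whenever $X$ is in $F(\rs D)_\pi$ and $\eta$ leads between two $\pi$-periodic lines. By lifting walks into and out of $X$, it suffices to treat a $\pi$-recurrent $X$. Take a closed walk through $X$ whose length is a $\pi$-number, and let $k$ be its weight. If $k=0$, then $g(X,\eta)$ is $\pi$-recurrent. Otherwise $g(X,\eta)$ lies on a walk from $g(X,\sigma^{-jk}\eta)$ to $g(X,\sigma^{jk}\eta)$. Since $g$ depends on just one edge of the line, both of these are $\pi$-recurrent for large $j$ by (a).

(c) We may assume that the weight $k$ is positive and that $\eta$ leads from $\omega$ to $\omega'$. Take a large $j$ with $\sigma^j\omega=\omega$ and $\sigma^j\omega'=\omega'$. Then $2j$ rounds of the closed oriented walk lift along $\sigma^{-jk}\eta$ to an oriented walk from $g(X,\omega)$ to $g(X,\omega')$. Next, $2j$ reversed rounds lift along $\omega'$ to a closed oriented walk. Both lifts lie in $\rs D_\pi$, and their net lengths cancel.
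\end{proof}

\section{Pure case}

In this section we prove a necessary and a sufficient condition for $\rs G\Rightarrow\rs H$. Neither assumes purity, and they coincide when $\rs G$ is pure. We begin by expressing circuits through lines.

\begin{proposition}
\label{chain}
Let $\pi\neq\emptyset$, and let $\rs H_\pi$ have a closed oriented walk of net length $m$. Then there is a finite sequence of $\pi$-periodic lines of $\rs H$, going from some $c$ to $\sigma^mc$, in which consecutive lines are linked.
\end{proposition}
\begin{proof}
For each vertex $v$ of $\rs H_\pi$, fix a left-infinite walk ending in $v$ and a right-infinite walk starting in $v$, both eventually $\pi$-periodic. Let $v_0,\dots,v_s=v_0$ be the oriented walk. Index the two walks of $v_i$ so that the index of $v_i$ is the net length of $v_0,\dots,v_i$, and extend their periodic ends to periodic lines $l^i$ and $r^i$. Then $l^i$ is linked to $r^i$. Moreover, $l^i$ is linked to $r^{i+1}$ if the step is forward, and $l^{i+1}$ is linked to $r^i$ if it is backward. Finally, $l^0=\sigma^ml^s$.
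\end{proof}

\begin{proposition}
\label{necessary}
If $\rs G$ has a $(\pi,\rho)$-circuit and $\rs G\Rightarrow\rs H$, then $\rs H$ has a $(\pi,\rho)$-circuit.
\end{proposition}
\begin{proof}
Let first $\pi\neq\emptyset$. A loop is a $(\pi,\rho)$-circuit. By Proposition~\ref{iterate}, it is thus enough to find a $(\pi,\rho)$-circuit in $\rs D$, given one in $F(\rs D)$. Let the given circuit start at $X$ and have net length $a$ and weight $k$. Let the circuit of $\rs G$ have net length $b$. Proposition~\ref{chain} gives a sequence of linked $\pi$-periodic lines of $\rs G$ from some $\omega$ to $\sigma^{kb}\omega$. Now $b$ rounds of the circuit at $X$ lift to an oriented walk in $\rs D_\pi$ from $g(X,\omega)$ to $g(X,\sigma^{kb}\omega)$. Its net length is the $\rho$-number $ab$. If $k=0$, it is closed. Otherwise Proposition~\ref{lift}(c) closes it without changing the net length.

If $\pi=\emptyset$, apply the first case with $\{q\}$ in place of $\pi$, for a prime $q>|H|$. We get a vertex of $\rs H$ whose period is a power of $q$, and hence is one. Its strong component contains an $(\emptyset,\emptyset)$-circuit.
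\end{proof}

For $m\mid n$, let $\rs L(h,n,m)$ be the digraph on $\{1,\dots,h\}\times\mathbb Z_n$ with edges
$$(i,x)\to(i,x+1),\qquad (i,x)\to(j,y)\quad\text{for $i<j$ and $y\equiv x+1\pmod m$}.$$
A finite digraph maps to some $\rs L(h,n,m)$ whenever $n$ divides the lengths of its closed walks and $m$ divides the net lengths of its closed oriented walks. To see this, map the digraph to the directed $m$-cycle, lift this map to the directed $n$-cycle on each strong component, and number the strong components in a topological order.

For lines $c,c'$, we write $c\preceq c'$ if $c_x\to c'_{x+1}$ for all $x$. This relation is reflexive. The next proposition is the key to both theorems. Like several proofs in~\cite{Strong}, it uses a digraph whose edges shift finite sequences.

\begin{proposition}
\label{layers}
Let $\var V$ satisfy a loopless loop condition, let $\rs R$ be a $\var V$-digraph, and let $m\mid n$. Suppose that $\rs R$ has lines, all fixed by $\sigma^n$, such that
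$$c^0\preceq c^1\succeq c^2\preceq\dots\succeq c^{2r}=\sigma^mc^0,\qquad r\geq1.$$
Then $\rs L(h,n,m)$ maps to $\rs R$ for every $h$.
\end{proposition}
\begin{proof}
Put $T=n/m$. Consider sequences $(\tuple d^0,\dots,\tuple d^T)$, where each $\tuple d^t=(d^t_1,\dots,d^t_h)$ is an $h$-tuple of lines fixed by $\sigma^n$, and
$$d^0_i\preceq\sigma^{mt}d^t_j\qquad\text{for all $i<j$ and $0\leq t\leq T$}.$$
Let $\rs Q$ have an edge $(\tuple d^0,\dots,\tuple d^{T-1})\to(\tuple d^1,\dots,\tuple d^T)$ for each such sequence. This defines a pp-power of $\rs R$. A loop of $\rs Q$ has $\tuple d^0=\dots=\tuple d^T$, so it describes a homomorphism from $\rs L(h,n,m)$. By Theorem~\ref{olsak}, it suffices to find a vertex of period one in $\rs Q$.

Define $c^k$ for all integers $k$ by $c^{k+2r}=\sigma^mc^k$. For a real $z$, put $d_i(z)=c^k$, where $k$ is the odd integer with $|z-k|\leq i/(h+1)$ if there is one, and the even integer nearest to $z$ otherwise. Then $d_i(z+2r)=\sigma^md_i(z)$, so the tuple $\tuple d(z)$ has period $2rT$ in $z$. Moreover,
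$$d_i(z)\preceq d_j(z')\qquad\text{if $i<j$ and $|z-z'|\leq1/(h+1)$}.$$
Indeed, if $z$ is rounded to an odd $k$, then so is $z'$. If $z$ is rounded to an even $k$, then $|z'-k|<1$, so $z'$ is rounded to $k-1$, $k$ or $k+1$.

It follows that for any reals $y_0,y_1,\dots$ with $|y_{t+1}-y_t|\leq1/(T(h+1))$, the consecutive $T$-tuples of the sequence $\tuple d^t=\tuple d(y_t-2rt)$ form a walk in $\rs Q$. The choice $y_t=0$ gives a closed walk of length $T$. Now take a large $s\equiv1\pmod T$, and let $y_t$ rise slowly from $y_0=\dots=y_{T-1}=0$ to $y_t=2r$ for $t\geq s$. This gives a closed walk of length $s$ through the same vertex.
\end{proof}

\begin{proposition}
\label{sufficient}
If $\rs G$ is loopless and $\rs H$ has a $(\pi(\rs C),\rho(\rs C))$-circuit for every component $\rs C$ of $\rs G$, then $\rs G\Rightarrow\rs H$.
\end{proposition}
\begin{proof}
Let $\var V$ satisfy $\rs G$. If some $\pi(\rs C)$ is empty, Theorem~\ref{olsak} applies, so assume otherwise. For each $\rs C$, let $m_C$ be the net length of the corresponding circuit of $\rs H$, and take the sequence of lines given by Proposition~\ref{chain}. Let $n_C$ be a $\pi(\rs C)$-number divisible by $m_C$ such that $\sigma^{n_C}$ fixes these lines.

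Let $N$ be a large common multiple of all the $n_C$. If $c,c'$ are neighbours in one of our sequences and $\eta$ leads from $c$ to $c'$, then for every $x$ a segment of $\eta$ is a walk of length $N+1$ from $c_x$ to $c'_{x+1}$.

For a $\var V$-digraph $\rs R$, let $\rs R'$ consist of the vertices lying on closed walks of length $N$, with the walks of length $N+1$ as edges. If it is non-empty, it is a $\var V$-digraph. By Theorem~\ref{olsak}, a loop in $\rs R'$ yields a loop in $\rs R$. If $\rs H$ maps to $\rs R$, then our lines give lines of $\rs R'$, and neighbouring ones are comparable under $\preceq$. After repeating some of them, Proposition~\ref{layers} shows that all the digraphs $\rs L(h,n_C,m_C)$ map to $\rs R'$. It remains to prove the following.

\begin{claim}
$\var V$ satisfies a loop condition $\rs K$ each of whose components maps to some $\rs L(h,n_C,m_C)$.
\end{claim}

For a connected $\rs K_0$, let $n(\rs K_0)$ be the greatest common divisor of $N$ and the lengths of its closed walks. Define $m(\rs K_0)$ in the same way from the net lengths of closed oriented walks. Call $\rs K_0$ \emph{finished} if $n_C\mid n(\rs K_0)$ and $m_C\mid m(\rs K_0)$ for some $\rs C$. We start with $\rs K=\rs G$ and repeat the following step until all components are finished.

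Consider a component $\rs K_0$ of $\rs K$ and a prime $q$ dividing $N/m(\rs K_0)$.
\begin{enumerate}
\item[(a)] If $q$ divides $N/n(\rs K_0)$, call the closed walks \emph{relevant} for $q$, and let $q^a$ be the largest power of $q$ dividing $n(\rs K_0)$.
\item[(b)] Otherwise, call all closed oriented walks relevant for $q$, and let $q^a$ be the largest power of $q$ dividing $m(\rs K_0)$.
\end{enumerate}
In both cases $q^{a+1}\mid N$, and there is $\theta\colon K_0\to\mathbb Z$ such that $q^a$ divides $\theta(x)+1-\theta(y)$ for every edge $(x,y)$ of a relevant walk. By the Chinese remainder theorem, we can give the edges numbers $0\leq k(x,y)<N$ so that, for all these primes at once and all edges of the respective relevant walks,
$$k(x,y)\equiv(\theta(x)+1-\theta(y))/q^a\pmod q.$$

Build $\rs K^*$ from $\rs K$ as follows. Replace each edge $e$ by a directed path of length $N+1$ with $k(e)$ marked edges, and attach an unmarked directed $N$-cycle to each original vertex. If $\rs K^*$ maps to $\rs R$, then $\rs K$ maps to $\rs R'$, so $\var V$ satisfies $\rs K^*$. Summing the congruences, every walk $\gamma$ in $\rs K_0^*$ of the kind relevant for $q$ satisfies
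\begin{equation}
\label{carry}
\text{net length of }\gamma\equiv q^a\cdot(\text{net number of marked edges in }\gamma)\pmod{q^{a+1}}.
\end{equation}

We replace $\rs K$ by $\rs K^*\ltimes\rs G$, which holds in $\var V$ by Proposition~\ref{twist}. A component $\rs K_1$ of this digraph lies over some $\rs K_0^*$ and some component $\rs C$ of $\rs G$. A closed oriented walk in $\rs K_1$ projects to a closed oriented walk $\gamma$ in $\rs K^*_0$ of the same net length. It also projects to one in $\rs C$, whose net length is the net number of marked edges in $\gamma$. Both projections are directed if the original is. In particular, $n(\rs K_0)\mid n(\rs K_1)$ and $m(\rs K_0)\mid m(\rs K_1)$.

If $\rs K_0$ is not finished, then some $q\in\pi(\rs C)$ divides $N/n(\rs K_0)$, or some $q\in\rho(\rs C)$ divides $N/m(\rs K_0)$. So either some $q\in\pi(\rs C)$ falls under (a), or some $q\in\rho(\rs C)$ falls under (b). By \eqref{carry}, one of the two divisibilities is then proper. Hence all components are finished after $N^2$ steps.
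\end{proof}

\begin{theorem}
\label{pure-class}
Let $\rs G$ be a loopless pure digraph and $\rs H$ any finite digraph. Then $\rs G\Rightarrow\rs H$ if and only if $\rs H$ has a $(\pi(\rs C),\rho(\rs C))$-circuit for every component $\rs C$ of $\rs G$.

The equivalence classes of non-trivial pure loop conditions correspond bijectively to the non-empty finite antichains of pairs $(\pi,\rho)$, where $\rho\subseteq\pi$ are finite sets of primes and pairs are ordered by componentwise inclusion.
\end{theorem}
\begin{proof}
The first part combines Propositions~\ref{necessary} and~\ref{sufficient}. A component $\rs C'$ of a pure digraph has a $(\pi,\rho)$-circuit exactly when $\pi(\rs C')\subseteq\pi$ and $\rho(\rs C')\subseteq\rho$. So two loopless pure digraphs are equivalent exactly when they have the same minimal pairs $(\pi(\rs C),\rho(\rs C))$. The undirected triangle realizes $(\emptyset,\emptyset)$, the digraph $\rs L(2,\prod\pi,\prod\rho)$ realizes any other pair, and disjoint unions realize the antichains.
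\end{proof}

For connected pure digraphs we can also describe the entire equivalence class.

\begin{corollary}
\label{classes}
Let $\rs G$ be connected, loopless and pure, with $\pi=\pi(\rs G)$ and $\rho=\rho(\rs G)$. A loopless $\rs H$ is equivalent to $\rs G$ if and only if it has a $(\pi,\rho)$-circuit and all its components $\rs C$ satisfy $\pi\subseteq\pi(\rs C)$ and $\rho\subseteq\rho(\rs C)$.
\end{corollary}
\begin{proof}
By Propositions~\ref{necessary} and~\ref{sufficient}, we only have to derive the inclusions from $\rs H\Rightarrow\rs G$. If $\rs H$ has a closed walk of length not divisible by a prime $q$, then so has $\rs G$; apply Proposition~\ref{necessary} with both sets consisting of all primes other than $q$. Next, let $\rs H$ have a closed oriented walk of net length $m$ not divisible by $q$, and let $z_e$ be the net number of times it uses the edge $e$. The operation $m^{-1}\sum_e z_ex_e$ on $\mathbb Z_q$ satisfies $\rs H$ and preserves the directed $q$-cycle. So $\rs G$ does not map to this cycle, that is, $q\notin\rho$.
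\end{proof}

Thus an arbitrary digraph is equivalent to commutativity exactly when its underlying graph is bipartite and it has a closed walk whose length is a power of two. It is a weakest non-trivial loop condition exactly when it is loopless and has a vertex of period one. In the latter statement, sufficiency is the main result of~\cite{Strong}, and we claim no priority for special cases that may follow from the partial results given there.

\section{Smooth case}

We now reduce the following NEXPTIME-complete problem (see~\cite[Chapter 20]{Papadimitriou}) to non-implication. The input is a finite set of tiles with horizontal and vertical compatibility relations, a distinguished tile, and a number $r\geq1$ in unary. The question is whether the $2^r\times2^r$ square can be tiled with the distinguished tile in the first corner.

We first restate the problem in terms of subsequences, which need not be contiguous. Hardness results of this type are familiar in automata theory, see~\cite{Zetzsche}. Our automata are deterministic, with partial transition functions $\delta$, over a fixed alphabet $\Gamma_0$ of eight letters. Undefined transitions are said to go to an extra non-accepting state $*$, which is never left. For a family $\mathcal A$ of automata, $L(\mathcal A)$ is the set of words accepted by all of them.

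\begin{proposition}
\label{automata}
From a tiling instance one can compute in polynomial time families $\mathcal A,\mathcal B$ such that, for some $m$:
\begin{enumerate}
\item[(i)] all words in $L(\mathcal B)$ have length $m$, and every word of length $m+1$ takes some automaton of $\mathcal B$ to $*$;
\item[(ii)] no word in $L(\mathcal A)$ has two equal consecutive letters;
\item[(iii)] a tiling exists if and only if some word in $L(\mathcal B)$ has no subsequence in $L(\mathcal A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The address of a cell consists of $r$ bits for the row followed by $r$ bits for the column. Tiles get binary codes of a common logarithmic length. A letter records a bit, the parity of its position in its address or code, and whether it belongs to an address or to a code. The \emph{skeleton} is the concatenation of all addresses in increasing order.

The words of $L(\mathcal B)$ arise from the skeleton by inserting a tile code after each address, starting with the distinguished tile. The words of $L(\mathcal A)$ arise by inserting tile codes after exactly two addresses, so that the two cells are neighbours and their tiles are incompatible. Then (ii) holds. If a word of the second kind is a subsequence of a word of the first kind, it uses all the address letters, so its two tiles are those at the same addresses in the longer word. This gives (iii).

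In each family, one automaton checks the format. This includes that the first address is zero and that nothing follows the block of the all-ones address. For each bit position, another automaton checks that this bit changes between consecutive addresses exactly when all less significant bits of the earlier address are ones. Transitions are undefined as soon as a violation is seen, which gives (i).

Further automata in $\mathcal A$ examine the two addresses followed by tiles. These should be horizontal neighbours if their last bits differ, and vertical neighbours otherwise. One automaton for each bit position checks that the appropriate coordinate is incremented and the other is unchanged. A last one checks that the increment does not overflow and that the tiles are incompatible. Each automaton stores only a position within a block, a bounded number of bits, and at most two tile codes.
\end{proof}

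Let $\Gamma=\Gamma_0\cup\{\lend,\rend,\square\}$. A \emph{lettered digraph} has a letter of $\Gamma$ on each vertex, and a walk \emph{spells} the sequence of the letters of its vertices. For a family $\mathcal A$ with disjoint state sets, the lettered digraph $\rs Y_{\mathcal A}$ has the following vertices, lettered by their first coordinates: $(\lend,q)$ for initial states $q$; $(a,q)$ for $a\in\Gamma_0$ and $q$ any state or $*$; and $(\rend,*)$, $(\square,*)$. Every pair $(a,q)\to(b,q')$ is an edge, except when
\begin{enumerate}
\item[(1)] $b\in\Gamma_0$, $q\neq*$ and $q'\neq\delta(q,b)$, or
\item[(2)] $b=\rend$ and $q$ is accepting.
\end{enumerate}
After each $\lend$, a walk has to follow one automaton of its choice. So $\rs Y_{\mathcal A}$ spells exactly the words with no factor $\lend\tuple x\rend$ such that $\tuple x\in L(\mathcal A)$.

Next we define the two loop conditions. Fix distinct primes $p_a>5$ for $a\in\Gamma$. A \emph{tail number} is a divisor of some $6p_a$, and a \emph{head number} is a divisor of some $10p_a$.

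For a lettered digraph $\rs Y$, we build $\rs G(\rs Y)$ from disjoint directed cycles. A vertex $y$ with letter $a$ gives a cycle $C_y$ of length $p_a$. An edge $e=(y,y')$ with letters $a,b$ gives cycles $C_e$, $C_e^+$, $C_e^-$ of lengths $2$, $6p_a$, $10p_b$. We add all edges from $C_y\cup C_e$ to $C_e^+$, and all edges from $C_{y'}\cup C_e$ to $C_e^-$.

Write $|v|$ for the length of the cycle containing $v$. Put $\tail v=\head v=y$ for $v\in C_y$, and $\tail v=y$, $\head v=y'$ for $v$ on the three cycles of $e=(y,y')$. For every edge $v\to v'$,
\begin{equation}
\label{ends}
\begin{gathered}
|v|\text{ divides }|v'|,\\
\tail v=\tail v'\text{ if $|v'|$ is a tail number},\\
\head v=\head v'\text{ if $|v'|$ is a head number}.
\end{gathered}
\end{equation}
The premise of our implication is $\rs G=\rs G(\rs Y_{\mathcal A})$.

Let $P=30\prod_{a}p_a$. A \emph{type} consists of a divisor $n>1$ of $P$, a vertex $z^+$ of $\rs Y_{\mathcal B}$ if $n$ is a tail number, and a vertex $z^-$ of $\rs Y_{\mathcal B}$ if $n$ is a head number. We impose two restrictions: if $n=2$, then $z^+\to z^-$; and if $n=p_a$, then $z^+=z^-$ and this vertex has letter $a$. We write $\tau<\tau'$ if the number of $\tau$ properly divides that of $\tau'$, and $\tau$ agrees with $\tau'$ on those of $z^+,z^-$ that $\tau'$ specifies.

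The digraph $\rs H^{(h)}$ has one \emph{block} $\rs L(h,n,1)$ for each type, where $n$ is the number of the type. It has all edges from the block of $\tau$ to the block of $\tau'$ whenever $\tau<\tau'$. The conclusion of our implication is $\rs H=\rs H^{(2)}$.

\begin{proposition}
\label{tiling}
If a tiling exists, then $\rs G\not\Rightarrow\rs H$.
\end{proposition}
\begin{proof}
Take $\tuple x\in L(\mathcal B)$ with no subsequence in $L(\mathcal A)$, and let $a_1\dots a_\ell=\lend\tuple x\rend$. Then $\rs Y_{\mathcal A}$ spells every subsequence of this word, while $\rs Y_{\mathcal B}$ does not spell the word.

Put $\alpha_i=\{2,3,p_{a_i}\}$ and $\beta_i=\{2,5,p_{a_i}\}$. Call a digraph $\rs D$ \emph{good} if it has $\{p_{a_i}\}$-recurrent vertices $x_i$ for $i\leq\ell$ and $\{2\}$-recurrent vertices $u_i$ for $i<\ell$, such that $x_i,u_i$ are joined by an oriented walk in $\rs D_{\alpha_i}$, and $u_i,x_{i+1}$ are joined by one in $\rs D_{\beta_{i+1}}$. Every digraph with a loop is good.

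The digraph $\rs H$ is not good. Indeed, $\rs H_{\alpha_i}$ consists of the blocks with $n\mid6p_{a_i}$, so $z^+$ is constant along its edges. Likewise, $z^-$ is constant along the edges of $\rs H_{\beta_i}$. By the two restrictions on types, the types of $x_1,\dots,x_\ell$ would give a walk in $\rs Y_{\mathcal B}$ spelling $a_1\dots a_\ell$.

By Proposition~\ref{iterate}, it suffices to show that $\rs D$ is good whenever $F(\rs D)$ is. Let $X_i,U_i$ be the witnesses in $F(\rs D)$. Choose a closed walk through each $X_i$ whose length is a power of $p_{a_i}$, and let $J$ be the set of $i$ for which this walk has non-zero weight. Take a walk in $\rs Y_{\mathcal A}$ spelling $(a_i)_{i\in J}$, and extend it by $(\square,*)$ at both ends. This provides edges $e_0,\dots,e_\ell$ of $\rs Y_{\mathcal A}$ with the following property: if $i\notin J$, then $e_i=e_{i-1}$; if $i\in J$, then $e_{i-1}$ ends and $e_i$ starts in a vertex $y_i$ with letter $a_i$.

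We construct the witnesses in $\rs D$ from left to right. At stage $i$ we have a line $\omega$ running around $C_{e_{i-1}}$. If $i>1$, then $g(X_i,\omega)$ is already joined to $u_{i-1}$ in $\rs D_{\beta_i}$.
\begin{enumerate}
\item[(a)] If $i\notin J$, put $x_i=g(X_i,\omega)$ and $\omega'=\omega$. The chosen closed walk has weight zero, so $x_i$ is $\{p_{a_i}\}$-recurrent.
\item[(b)] If $i\in J$, take lines $\xi$ around $C_{y_i}$ and $\omega'$ around $C_{e_i}$, and put $x_i=g(X_i,\xi)$. It is $\{p_{a_i}\}$-recurrent by Proposition~\ref{lift}(a). Both $\omega$ and $\xi$ are linked to a line around $C^-_{e_{i-1}}$, so Proposition~\ref{lift}(c) joins $g(X_i,\omega)$ to $x_i$ in $\rs D_{\beta_i}$. Using $C^+_{e_i}$, it also joins $x_i$ to $g(X_i,\omega')$ in $\rs D_{\alpha_i}$.
\end{enumerate}
If $i<\ell$, lift along $\omega'$ the oriented walk from $X_i$ through $U_i$ to $X_{i+1}$, and let $u_i$ be the lift of $U_i$. Since $\omega'$ is $\{2\}$-periodic, Proposition~\ref{lift}(a),(b) shows that $u_i$ is as required and that we can enter stage $i+1$ with a shift of $\omega'$.
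\end{proof}

\begin{proposition}
\label{no-tiling}
If no tiling exists, then $\rs G\Rightarrow\rs H$.
\end{proposition}
\begin{proof}
Let $\var V$ satisfy $\rs G$, and put $\ell=m+2$. We construct a loop condition $\rs K$ that holds in $\var V$ and maps to some $\rs H^{(h)}$. At the end we pass from $\rs H^{(h)}$ to $\rs H$.

Let $\rs T$ consist of two directed cycles with one common vertex. Starting from it, colour the vertices of the cycles by
$$0,1,\dots,2\ell\qquad\text{and}\qquad0,1,\dots,\ell,\infty,\ell+1,\dots,2\ell.$$
Any $2\ell+1$ consecutive vertices of a walk in $\rs T$ have distinct colours. Moreover, each vertex determines the colours of the $\ell$ preceding and the $\ell$ following vertices of any walk through it. Let $\rs W$ be the direct product $\rs Y_{\mathcal A}\times\rs T$, with letters taken from the first factor and colours from the second.

\begin{claim}
$\var V$ satisfies $\rs G(\rs W)$.
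\end{claim}

By Theorem~\ref{olsak}, some term $t$ witnesses $\rs T$. Let $\varepsilon_i=(d_i,d'_i)$ be the edges of $\rs T$, and let $f$ map $\rs G(\rs W)$ to a $\var V$-digraph. Applying $t$ to cycles position by position, send
$$C_y\quad\text{to}\quad t\bigl((f(C_{(y,d_i)}))_i\bigr)=t\bigl((f(C_{(y,d'_i)}))_i\bigr).$$
Send $C_e$ to $t\bigl((f(C_{(e,\varepsilon_i)}))_i\bigr)$, and treat $C^\pm_e$ in the same way. This is a homomorphism from $\rs G$, so the $\var V$-digraph has a loop. The claim follows.

For a set $I$ of colours, call a vertex of $\rs G(\rs W)$ \emph{$I$-active} if it lies on $C_w$, or on a cycle receiving edges from $C_w$, for some $w$ with colour in $I$. We take a twisted product with $\rs G$ once for every $I$, marking the edges that start above $I$-active vertices. The result $\rs K$ holds in $\var V$ by Proposition~\ref{twist}. Its vertices are pairs $(u,\tuple v)$, where $u$ is in $\rs G(\rs W)$ and $\tuple v=(v_I)_I$ is a tuple of vertices of $\rs G$. There is an edge $(u,\tuple v)\to(u',\tuple v')$ if $u\to u'$ and, for every $I$,
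$$v_I\to v'_I\text{ if $u$ is $I$-active},\qquad v_I=v'_I\text{ otherwise}.$$

To assign types to the vertices of $\rs K$, we use an auxiliary lettered digraph $\rs S$. Its vertices are the pairs $(w,(o_I)_I)$, where $w$ is in $\rs W$, and $o_I$ is a vertex of $\rs Y_{\mathcal A}$ if $I$ contains the colour of $w$ and a vertex of $\rs G$ otherwise. Such a pair has letter $a$ if $w$ and all the $o_I$ of the first kind have letter $a$. If these letters disagree, it has letter $\square$. Let $\outv(w,\tuple v)$ be obtained from $(w,\tuple v)$ by replacing $v_I$ with $\tail v_I$ for all $I$ containing the colour of $w$. Define $\inv(w,\tuple v)$ in the same way using $\head$. The edges of $\rs S$ are
$$\outv(w,\tuple v)\to\inv(w',\tuple v)\qquad\text{for all $w\to w'$ and all $\tuple v$}.$$

\begin{claim}
\label{no-word}
$\rs S$ spells no word $\lend\tuple x\rend$ with $\tuple x\in L(\mathcal B)$.
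\end{claim}

Suppose a walk spells it. As there is no tiling, the word has a subsequence $\lend\tuple x'\rend$ with $\tuple x'\in L(\mathcal A)$. The $\ell$ vertices of the walk have distinct colours. Let $I$ be the set of colours at the positions of the subsequence. At these positions, the entries $o_I$ are vertices of $\rs Y_{\mathcal A}$ with letters $\lend\tuple x'\rend$. Any two consecutive ones are $\tail v$ and $\head v$ for a single $v$. They are distinct by Proposition~\ref{automata}(ii), so they form an edge. Thus $\rs Y_{\mathcal A}$ spells $\lend\tuple x'\rend$, a contradiction.

\begin{claim}
There is a homomorphism $\psi\colon\rs S\to\rs Y_{\mathcal B}$ preserving letters.
\end{claim}

We first show that a vertex $s=(w,(o_I)_I)$ predicts the letters around it. For $|j|\leq\ell$, let $\kappa$ be the colour found $j$ steps after $w$, and let $o=o_{\{\kappa\}}$. Define $\lambda_j(s)$ as the letter of $\tail o$, of $o$, or of $\head o$, according to whether $j<0$, $j=0$, or $j>0$. By the definition of the edges,
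$$\lambda_j(s')=\lambda_{j+1}(s)\qquad\text{for $s\to s'$ and $-\ell\leq j<\ell$}.$$
Also, $\lambda_0(s)$ is the letter of $s$ unless that letter is $\square$.

For each $\tuple c\in\Gamma^{m+1}$ we choose an automaton $B_{\tuple c}\in\mathcal B$. Let $\tuple c'$ be the longest prefix of $\tuple c$ over $\Gamma_0$. If $\tuple c'=\tuple c$, choose an automaton that $\tuple c$ takes to $*$. Otherwise choose one that does not accept $\tuple c'$ if possible, and any one if not.

Call $s$ \emph{busy} if some walk ending in $s$ spells $\lend\tuple x$ with $\tuple x\in\Gamma_0^*$ and $|\tuple x|\leq m$. The letters $\lambda_j(s)$, $j\leq0$, determine $\tuple x$, and $\tuple x$ is a prefix of
$$\tuple c(s)=\lambda_{1-|\tuple x|}(s)\dots\lambda_{m+1-|\tuple x|}(s).$$
Put $\psi(s)=(a,q)$, where $a$ is the letter of $s$, and $q$ is the state of $B_{\tuple c(s)}$ after reading $\tuple x$ if $s$ is busy and $q=*$ otherwise.

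Consider an edge $s\to s'$, where $s'$ has letter $b$. We have to exclude (1) and (2), so we may assume that $q\neq*$. Then $s$ is busy. If $b\neq\square$, the word $\tuple c(s)$ starts with $\tuple xb$. There are three cases to check.
\begin{enumerate}
\item[(a)] $b\in\Gamma_0$ and $|\tuple x|<m$. Then $s'$ is busy with the word $\tuple xb$, and $\tuple c(s')=\tuple c(s)$. Its state is $\delta(q,b)$.
\item[(b)] $b\in\Gamma_0$ and $|\tuple x|=m$. Then $\tuple c(s)=\tuple xb$, so $\delta(q,b)=*$. The vertex $s'$ is not busy, since $\lambda_{-m}(s')\dots\lambda_0(s')=\tuple xb$ does not contain $\lend$. So its state is $*$ too.
\item[(c)] $b=\rend$. Then $\tuple x\notin L(\mathcal B)$ by Claim~\ref{no-word}, so $q$ is not accepting by the choice of $B_{\tuple c(s)}$.
\end{enumerate}

\begin{claim}
$\rs K$ maps to $\rs H^{(h)}$ for some $h$.
\end{claim}

Give $(u,\tuple v)$ the type whose number $n$ is the least common multiple of $|u|$ and of all $|v_I|$ such that $u$ is $I$-active. Where they are needed, put
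$$z^+=\psi(\outv(\tail u,\tuple v)),\qquad z^-=\psi(\inv(\head u,\tuple v)).$$
This is a type. If $n=2$, then $u$ lies on some $C_e$, so $z^+\to z^-$. If $n=p_a$, then $u$ and all the $v_I$ entering the least common multiple lie on cycles of vertices with letter $a$. So $z^+=z^-$, and this vertex has letter $a$.

Consider an edge $(u,\tuple v)\to(u',\tuple v')$ with numbers $n,n'$. If $u$ is $I$-active, then so is $u'$. Hence $n\mid n'$ by \eqref{ends}. Suppose that $n'$ is a tail number. Then $\tail u=\tail u'$, and $u$ is on no cycle $C^-_e$. If $v_I\neq v'_I$, then $u$ is $I$-active, so $I$ contains the colour of $\tail u$, and $\tail v_I=\tail v'_I$ by \eqref{ends}. Thus $z^+$ is the same at both ends of the edge. The argument for head numbers and $z^-$ is symmetric.

So along each edge the type stays the same or increases. A closed walk through a vertex with number $n$ has length divisible by $n$, because the coordinate $u$ and each moving coordinate $v_I$ stay on their cycles. Therefore the vertices of each type induce a subdigraph that maps to $\rs L(h,n,1)$ for large $h$. Together, these maps form the claimed homomorphism.

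We now know that $\var V$ satisfies $\rs H^{(h)}$. Let $\rs H$ map to a $\var V$-digraph $\rs R$. We show that $\rs H^{(h)}$ maps to $\rs R$ by enlarging the blocks one at a time. Fix a block $\rs L(2,n,1)$. Consider the pairs $(x,f)$, where $f$ is a homomorphism from the rest of the current digraph to $\rs R$, and $x\in R$ has edges from all $f$-images of lower blocks and to all $f$-images of higher blocks. Put an edge $(x,f)\to(x',f)$ whenever $x\to x'$. These definitions are primitive positive, so we get a $\var V$-digraph, and $\rs L(2,n,1)$ maps to it.

Lines $c^0,c^1$ around the two cycles of $\rs L(2,n,1)$ satisfy $c^0\preceq c^1\succeq\sigma c^0$. By Proposition~\ref{layers}, $\rs L(h,n,1)$ maps to the new digraph as well. Since it is connected, $f$ is constant on its image. This enlarges the block. After all blocks are enlarged, $\rs H^{(h)}$ maps to $\rs R$, so $\rs R$ has a loop.
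\end{proof}

\begin{theorem}
\label{hardness}
Deciding whether $\rs G\Rightarrow\rs H$ is coNEXPTIME-hard under polynomial-time many-one reductions. This holds even for loopless connected smooth digraphs of algebraic length one whose strong components are directed cycles of length bounded by an absolute constant. Deciding whether two smooth loop conditions are equivalent is also coNEXPTIME-hard. Neither problem is in NP or in coNP.
\end{theorem}
\begin{proof}
Since $P$ is a constant, $\rs G$ and $\rs H$ are computable in polynomial time. By Propositions~\ref{tiling} and~\ref{no-tiling}, $\rs G\Rightarrow\rs H$ exactly when there is no tiling. All strong components are cycles of length between $2$ and $P$. The vertex $(\square,*)$ makes $\rs G$ connected, and the block with number $P$ makes $\rs H$ connected. Both digraphs contain a transitive triangle, so they have algebraic length one.

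The smooth digraph $\rs G\times\rs H$ maps to both factors, and it is the twisted product with all edges marked. It is therefore equivalent to the conjunction of $\rs G$ and $\rs H$. So $\rs G\Rightarrow\rs H$ if and only if $\rs G$ is equivalent to $\rs G\times\rs H$. The last assertion follows from the nondeterministic time hierarchy theorem.
\end{proof}

\section{General case}

Theorem~\ref{hardness} rules out an efficient classification of all loop conditions, but it leaves room for an effective one. The valid implications are recursively enumerable, as one can search for a term together with an equational proof. We do not know whether they are decidable.

Two smaller questions also remain. Theorem~\ref{pure-class} covers the smooth digraphs whose periods involve one prime, whereas the proof of Theorem~\ref{hardness} uses fourteen, and we have not determined how many are needed. Finally, the separating algebras of Proposition~\ref{iterate} need not be idempotent, so our proofs of non-implication do not cover the restriction to idempotent varieties.

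\end{document}
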